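\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\vi}{\varphi}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Lusin approximation by one mollification]{$\mathbf{C^2}$-Lusin approximation of strongly convex functions by one mollification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Azagra, Drake and Haj\l{}asz proved that a locally strongly convex function agrees, outside a set of small measure, with a nearby locally strongly convex function of class $C^2$. We give a short proof in which the approximation is a single mollification with variable radius.
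\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

A convex function on $\R^n$ can be turned into a function of class $C^2$ by changing it on a set of arbitrarily small measure \cite{Alberti,EvansGangbo,Imomkulov}. This follows from the theorems of Alexandrov, Egorov and Whitney, but the new function need not be convex. Sometimes it cannot be: a convex function on $\R^2$ that equals $|x_1|$ outside a set of finite measure equals $|x_1|$ everywhere \cite{AH}.

Azagra, Drake and Haj\l{}asz \cite{ADH} showed that there is no obstruction under a stronger convexity assumption. For $\eta>0$, a function $u$ is {\em $\eta$-strongly convex} on a convex set if $u-\frac{\eta}{2}|\cdot|^2$ is convex there. It is {\em locally strongly convex} on an open set if each point is the center of a ball on which this holds for some $\eta>0$. The purpose of this note is to give a short proof of their theorem.

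\begin{theorem}[\cite{ADH}]
\label{main}
Suppose that $u$ is a locally strongly convex function on an open convex set $U\subseteq\R^n$, that $\eps_o>0$, and that $\eps:U\to(0,1]$ is continuous. Then some locally strongly convex $v\in C^2(U)$ satisfies
\begin{enumerate}
\item[(a)] $|\{x\in U:\, u(x)\neq v(x)\}|<\eps_o$;
\item[(b)] $|u(x)-v(x)|<\eps(x)$ for every $x\in U$;
\item[(c)] $\mathcal H^n(\mathcal G_u\triangle\mathcal G_v)<\eps_o$.
\end{enumerate}
If $u$ is $\eta$-strongly convex on $U$ and $0<\widetilde\eta<\eta$, then $v$ can be chosen $\widetilde\eta$-strongly convex on $U$.
\end{theorem}

In (a), $|\cdot|$ is the Lebesgue measure, and (c) bounds the Hausdorff measure of the symmetric difference of the two graphs. The function that we construct also satisfies $v\geq u$.

Let us recall the related work. Lusin approximation by convex functions of class $C^{1,1}_{\rm loc}$ was obtained by Azagra and Haj\l{}asz \cite{AH}, and a geometric proof was found by Azagra, Cappello and Haj\l{}asz \cite{ACH}. Theorem~\ref{main} was applied to convex bodies in \cite{ADH2}. For $n=1$, Goldstein and Haj\l{}asz \cite{GH} approximated every convex function by convex $C^2$ functions in the sense of (a) and (b).

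The only earlier proof of Theorem~\ref{main} that we know of is the original one. It starts from the $C^{1,1}_{\rm loc}$ theorem and approximates in the Sobolev norm $W^{2,1}$. It then corrects the error by an infinite iteration, each step of which uses maximal function estimates and Whitney's extension theorem. Finally, it glues a sequence of such approximations by smooth maxima. We need none of these steps. We define $v$ on all of $U$ by
\begin{equation}
\label{formula}
v(x)=\int_{|z|\leq 1} u\big(x+\rho(x)z\big)\,\vi(z)\,dz,
\end{equation}
where $\vi$ is a mollifier and the radius $\rho\geq0$ vanishes outside a set of small measure. Apart from elementary analysis, the proof uses the theorems of Alexandrov and Egorov and, for (c), the formula for the area of a graph.

The ingredients have a long history. Mollifiers with variable radius are studied in \cite{Burenkov,HPR}. Smoothing at the scale of the distance to a closed set has been used for the Lusin approximation of Sobolev functions, see \cite{BHS,CZ,MZ}. Our radius is a variant of the regularized distance of \cite{CZ} and \cite[Chapter~VI]{Stein}. Treating the radius as an extra variable is familiar from the regularization of plurisubharmonic functions, see e.g.\ \cite{Demailly}. The use of Egorov's theorem and the comparison of Taylor polynomials come from the classical nonconvex argument, which rests on \cite{Whitney}. What we add is the observation that one choice of $\rho$ in \eqref{formula} gives both $C^2$ regularity and an arbitrarily small loss of convexity.

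Section~\ref{outline} explains the choice of $\rho$. Section~\ref{prelim} contains the standard facts that we need, stated as lemmas. The new argument consists of two propositions in Section~\ref{proof}, from which Theorem~\ref{main} follows.

\subsection{Notation}
$B(x,r)$ is the {\em closed} ball. The index $j$ always takes the values $0,1,2$, and $D^jf$ is $f$, its gradient, or its Hessian. For a symmetric matrix $A$, $|A|$ is the operator norm, and $A\geq\eta$ means that $\xi^TA\xi\geq\eta|\xi|^2$ for all $\xi$. A {\em quadratic polynomial} is a polynomial of degree at most two. A {\em modulus} is a nondecreasing function $\omega:(0,\infty)\to(0,1]$ with $\omega(r)\to0$ as $r\to0$. Constants denoted by $C$ depend only on $n$ and on the mollifier. Throughout, $U\subseteq\R^n$ is nonempty, open and convex.

\section{Outline of the proof of Theorem~\ref{main}}
\label{outline}

Let $F(x,t)$ be the mollification of $u$ with radius $t$, so that $v(x)=F(x,\rho(x))$. We take a large relatively closed set $E\subseteq U$ on which $u$ has locally uniform second order Taylor expansions, and we let $\rho$ vanish exactly on $E$. Then $v=u$ on $E$ and $v$ is smooth elsewhere.

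At a small distance $d$ from $E$, the function $u$ is a quadratic polynomial plus a remainder of size $o(d^2)$. Mollification adds a multiple of $\rho^2$ to the polynomial, and this is negligible if $D^j\rho=o(d^{1-j})$. The mollified remainder is negligible if the remainder is $o(\rho^2)$. Both conditions can be met by letting $\rho/d$ tend to zero slowly, and then $v\in C^2(U)$.

Convexity comes from the fact that $F$ is convex in $x$ and $t$ {\em jointly}. Indeed, if $H$ and $\rho$ are smooth and $h(x)=H(x,\rho(x))$, then the chain rule reads
\begin{equation}
\label{chain}
\xi^TD^2h\,\xi=\zeta^TD^2H\,\zeta+(\partial_tH)\,\xi^TD^2\rho\,\xi,
\qquad \zeta:=(\xi,D\rho\cdot\xi)\in\R^{n+1}.
\end{equation}
For $H=F$, only the last term can be negative. Near $E$ we have $\partial_tF=O(d)$ and $D^2\rho=o(1/d)$, so this term is locally bounded in $U$. It becomes as small as we wish when $\rho$ is multiplied by a small positive smooth function, and such a factor does not affect the two conditions for regularity.

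\section{Preliminaries for the proof of Theorem~\ref{main}}
\label{prelim}

\subsection{Second order expansions}
The first lemma is Alexandrov's theorem, see \cite[Section~6.4]{EG} or \cite[Theorem~1.1]{ACH}. It is stated there for $U=\R^n$. This suffices, since a convex function on $U$ has a convex extension to $\R^n$ from any closed ball in $U$.

\begin{lemma}
\label{alex}
If $u:U\to\R$ is convex, then for almost every $b\in U$ there is a quadratic polynomial $P_b$ such that $u(y)-P_b(y)=o(|y-b|^2)$ as $y\to b$.
\end{lemma}

Note that $P_b(b)=u(b)$, that $DP_b(b)=Du(b)$, and that
\begin{equation}
\label{second}
\xi^TD^2P_b\,\xi=\lim_{s\to0}\frac{u(b+s\xi)+u(b-s\xi)-2u(b)}{s^2}.
\end{equation}
In particular, the coefficients of $P_b$ are measurable functions of $b$. Egorov's theorem provides a common rate of convergence on a large set.

\begin{lemma}
\label{egorov}
Let $u:U\to\R$ be convex, let $g:U\to[1,\infty)$ be continuous, and let $\eps_o>0$. There are a modulus $\omega$ and a nonempty relatively closed set $E\subseteq U$ such that $\int_{U\setminus E}g\,dx<\eps_o$, the polynomial $P_b$ exists for all $b\in E$, and for every $a\in E$,
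\begin{equation}
\label{rate}
\sup_{B(b,2r)}|u-P_b|=o\big(\omega(r)^2r^2\big)
\quad\text{as }(b,r)\to(a,0)\text{ with } b\in E,\ r>0.
\end{equation}
\end{lemma}

\begin{proof}
Whenever $P_b$ exists, let
$$
e(b,r):=\min\Big\{1,\ r+\sup_{y\in U,\ 0<|y-b|\leq 2r}\frac{|u(y)-P_b(y)|}{|y-b|^2}\Big\}.
$$
This is a modulus as a function of $r$. It is measurable in $b$, since rational points $y$ suffice. Take a locally finite cover of $U$ by nonempty open sets $V_i\Subset U$, $i\geq1$. Egorov's theorem, applied to the sequence $e(\cdot,1/k)$, gives nonempty compact sets $K_i\subset V_i$ such that $\int_{V_i\setminus K_i}g\,dx<2^{-i}\eps_o$, $P_b$ exists for $b\in K_i$, and $e_i(r):=\sup_{b\in K_i}e(b,r)$ is a modulus. Put
$$
E:=\bigcup_{i=1}^\infty K_i,
\qquad
\omega:=\Big(\sum_{i=1}^\infty2^{-i}e_i\Big)^{1/3}.
$$
Then $E$ is relatively closed, $\int_{U\setminus E}g\,dx<\eps_o$, and $\omega$ is a modulus. All points of $E$ near $a$ lie in $K_1\cup\dots\cup K_N$ for some $N$, so the left side of \eqref{rate} is at most $2^N\omega(r)^3(2r)^2$.
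\end{proof}

\subsection{Mollifiers}
Fix a smooth radial function $\vi\geq0$, supported in $B(0,1)$, with $\int\vi=1$. Let $\kappa:=\frac12\int z_1^2\vi(z)\,dz$. For a continuous $f:U\to\R$ we write
$$
\widehat f(x,t):=\int_{|z|\leq1} f(x+tz)\,\vi(z)\,dz,
\qquad t\geq0,\quad B(x,t)\subset U.
$$
The derivatives $D^j\widehat f$ are taken in all $n+1$ variables.

\begin{lemma}
\label{moll}
The function $\widehat f$ has the following properties.
\begin{enumerate}
\item[(a)] It is smooth for $t>0$, and $|D^j\widehat f(x,t)|\leq Ct^{-j}\sup_{B(x,t)}|f|$.
\item[(b)] If $f$ is a quadratic polynomial, then $\widehat f(x,t)=f(x)+\kappa t^2\Delta f$.
\item[(c)] If $f$ is convex, then $\widehat f$ is convex, and $\partial_t\widehat f$ is nonnegative and nondecreasing in $t>0$.
\item[(d)] If $f$ is $\eta$-strongly convex on $B(x,r)\subset U$ and $0<t<r$, then $\zeta^TD^2\widehat f(x,t)\,\zeta\geq\eta|\xi|^2$ for all $\zeta=(\xi,s)\in\R^n\times\R$.
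\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\widehat f(x,t)=\int f(y)\,t^{-n}\vi((y-x)/t)\,dy$. Each derivative of order $j$ of the kernel has the form $t^{-n-j}\psi((y-x)/t)$, with $\psi$ smooth and supported in $B(0,1)$.

(b) Expand $f$ at $x$ and use the symmetry of $\vi$.

(c) Each function $(x,t)\mapsto f(x+tz)$ is convex, and hence so is $\widehat f$. By Jensen's inequality, the convex function $t\mapsto\widehat f(x,t)$ has its minimum at $t=0$.

(d) Let $q=\frac\eta2|\cdot|^2$. By (c), applied in the interior of $B(x,r)$, the function $\widehat f-\widehat q$ is convex near $(x,t)$. By (b), $\widehat q=q+\kappa n\eta t^2$.
\end{proof}

\subsection{The two factors of the radius}
The radius will be the product of the functions given by the next two lemmas.

\begin{lemma}
\label{sigma}
Let $\Omega\subsetneq\R^n$ be open, let $d:=\dist(\cdot,\R^n\setminus\Omega)$, and let $\omega$ be a modulus. There is $\sigma\in C^\infty(\Omega)$ such that
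\begin{equation}
\label{sigmaest}
\tfrac1{48}\,\omega(d)\,d\leq\sigma\leq\tfrac12\,d
\qquad\text{and}\qquad
|D^j\sigma|\leq C\omega(6d)\,d^{1-j}
\qquad\text{in }\Omega.
\end{equation}
\end{lemma}

\begin{proof}
For $r>0$, let $\chi_r$ be the convolution of $r^{-n}\vi(\cdot/r)$ with the characteristic function of $\{2r\leq d\leq7r\}$. Then $0\leq\chi_r\leq1$ and $|D^j\chi_r|\leq Cr^{-j}$. Since $d$ is $1$-Lipschitz, $\chi_r$ equals $1$ on $\{3r\leq d\leq6r\}$ and is supported in $\{r\leq d\leq8r\}$. Put
$$
\sigma:=\frac18\sum_{r\in\{2^k:\,k\in\mathbb Z\}}r\,\omega(6r)\,\chi_r.
$$
The sum is locally finite in $\Omega$. At a given point only the terms with $d/8\leq r\leq d$ contribute. There are at most four of them, which gives the upper bounds. One of them has $3r\leq d\leq6r$, which gives the lower bound.
\end{proof}

\begin{lemma}
\label{lambda}
For every continuous $\delta:U\to(0,\infty)$ there is a positive $\lambda\in C^\infty(U)$ such that $|D^j\lambda|\leq\delta$ for $j=0,1,2$.
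\end{lemma}

\begin{proof}
Let $\{\theta_i\}_{i\geq1}$ be a locally finite smooth partition of unity on $U$ with compact supports. Choose $c_i>0$ so small that $c_i|D^j\theta_i|\leq2^{-i}\delta$ for $j=0,1,2$, and let $\lambda:=\sum_ic_i\theta_i$.
\end{proof}

\section{Proof of Theorem~\ref{main}}
\label{proof}

In the two propositions below, $u:U\to\R$ is any convex function, and $E$ and $\omega$ are as in Lemma~\ref{egorov}. We put $\Omega:=U\setminus E$, take $d$ and $\sigma$ from Lemma~\ref{sigma}, and set $\sigma:=0$ on $E$. Given a smooth function $\lambda:U\to(0,1]$, we define
\begin{equation}
\label{defv}
F:=\widehat u,\qquad \rho:=\lambda\sigma,\qquad v(x):=F(x,\rho(x)).
\end{equation}
Since $\rho\leq d/2$, the function $v$ is defined on all of $U$. It equals $u$ on $E$ and is smooth in $\Omega$. We first show that $v$ is of class $C^2$, whatever the choice of $\lambda$.

\begin{proposition}
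\label{regular}
For every smooth $\lambda:U\to(0,1]$ we have $v\in C^2(U)$. Moreover, if $a\in E$, then $D^2v(a)=D^2P_a$ and
\begin{equation}
\label{Ft}
\partial_tF(x,\rho(x))=O(\rho(x))\quad\text{as }x\to a,\ x\in\Omega.
\end{equation}
\end{proposition}

\begin{proof}
Fix $a\in E$. All asymptotic statements refer to $x\to a$. Let $r:=|x-a|$, and let $b=b(x)$ be a point of $\R^n\setminus\Omega$ nearest to $x$. Then $d=d(x)=|x-b|\leq r$. Hence $b\to a$, and $b\in E$ once $r$ is small.

The ball $B(x,r)$ lies in both $B(a,2r)$ and $B(b,2r)$, so \eqref{rate} gives $\sup_{B(x,r)}|P_b-P_a|=o(r^2)$. By scaling and the equivalence of norms in finite dimensions, every quadratic polynomial $Q$ satisfies $|D^jQ(x)|\leq Cr^{-j}\sup_{B(x,r)}|Q|$. Therefore
\begin{equation}
\label{PP}
D^j(P_b-P_a)(x)=o(r^{2-j}).
\end{equation}
In particular, the constants $\Delta P_b$ remain bounded.

Suppose now that $x\in\Omega$, and let $R:=u-P_b$. The point $b$ is held fixed whenever we differentiate. By Lemma~\ref{moll}(b),
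\begin{equation}
\label{split}
F(y,t)=P_b(y)+\kappa t^2\Delta P_b+\widehat R(y,t).
\end{equation}
Since $\lambda$ is smooth and $\lambda(a)>0$, the estimates \eqref{sigmaest} show that, at the point $x$,
\begin{equation}
\label{rho}
D^j\rho=o(d^{1-j})\qquad\text{and}\qquad\omega(d)\,d=O(\rho).
\end{equation}
As $B(x,\rho(x))\subset B(b,2d)$, it follows from \eqref{rate} and \eqref{rho} that $\sup_{B(x,\rho(x))}|R|=o(\rho^2)$. Thus Lemma~\ref{moll}(a) yields
\begin{equation}
\label{R}
(D^j\widehat R)(x,\rho(x))=o(\rho^{2-j}).
\end{equation}
Differentiating \eqref{split} in $t$ and using \eqref{R}, we obtain \eqref{Ft}.

Next, \eqref{split} says that $v-P_b=\kappa\rho^2\Delta P_b+h$ in $\Omega$, where $h(y):=\widehat R(y,\rho(y))$. By \eqref{rho}, \eqref{R} and the chain rule \eqref{chain}, at the point $x$ we have
\begin{align*}
\rho^2&=o(d^2), & D(\rho^2)&=o(d), & |D^2(\rho^2)|&\leq2|D\rho|^2+2\rho|D^2\rho|=o(1),\\
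h&=o(d^2), & Dh&=o(d), & |D^2h|&\leq o(1)+o(\rho)|D^2\rho|=o(1).
\end{align*}
Hence
\begin{equation}
\label{vP}
D^j(v-P_b)(x)=o(d^{2-j}).
\end{equation}

Define $v_j(x):=D^jv(x)$ for $x\in\Omega$ and $v_j(x):=(D^jP_x)(x)$ for $x\in E$, so that $v_0=v$. Using \eqref{PP} and \eqref{vP} when $x\in\Omega$, and \eqref{PP} with $b=x$ when $x\in E$, we get
$$
v_j(x)=D^jP_a(x)+o(|x-a|^{2-j}),\qquad j=0,1,2.
$$
Thus $Dv_0(a)=v_1(a)$, $Dv_1(a)=v_2(a)=D^2P_a$, and $v_2$ is continuous at $a$. Since $a\in E$ was arbitrary and $v$ is smooth in $\Omega$, we conclude that $v\in C^2(U)$.
\end{proof}

We now use the freedom in the choice of $\lambda$.

\begin{proposition}
\label{convex}
For every continuous $\eps:U\to(0,1]$, the function $\lambda$ in \eqref{defv} can be chosen so that for all $x\in U$:
\begin{enumerate}
\item[(a)] $u(x)\leq v(x)<u(x)+\eps(x)$;
\item[(b)] $D^2v(x)\geq\eta-\eps(x)$, whenever $B(x,\eps(x))\subset U$ and $u$ is $\eta$-strongly convex on this ball.
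\end{enumerate}
\end{proposition}

\begin{proof}
On $\Omega$ consider the nonnegative continuous functions
$$
m(x):=\partial_tF(x,\sigma(x)),
\qquad
M:=\sigma+m\big(\sigma+2|D\sigma|+|D^2\sigma|\big),
$$
which do not depend on $\lambda$. As $x\in\Omega$ approaches a point of $E$, we have $m=O(d)$ by \eqref{Ft} with $\lambda\equiv1$, while $\sigma+2|D\sigma|+|D^2\sigma|=o(1/d)$ by \eqref{sigmaest}. Hence $M$, extended by zero on $E$, is continuous on $U$. By Lemma~\ref{lambda} we may choose $\lambda$ with
$$
|D^j\lambda|\leq\frac{\eps}{1+M}\leq1,\qquad j=0,1,2.
$$

Let $x\in\Omega$. By Lemma~\ref{moll}(c), $0\leq\partial_tF(x,t)\leq m(x)$ for $0<t\leq\sigma(x)$. Since $F(x,0)=u(x)$, at the point $x$ we have
$$
0\leq v-u\leq m\rho\leq\lambda M<\eps,
$$
which is (a). Likewise, $\rho\leq\lambda M<\eps$ and
$$
|\partial_tF(x,\rho)|\,|D^2\rho|
\leq m\big(\sigma|D^2\lambda|+2|D\sigma||D\lambda|+\lambda|D^2\sigma|\big)
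\leq\frac{M\eps}{1+M}<\eps.
$$
Now (b) follows from \eqref{chain} with $H=F$, because the first term on its right side is at least $\eta|\xi|^2$ by Lemma~\ref{moll}(d).

If $x\in E$, then $v(x)=u(x)$, and under the assumption in (b) we have $D^2v(x)=D^2P_x\geq\eta$ by \eqref{second}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Being locally convex on a convex set, $u$ is convex. Call $r\in(0,1]$ admissible for $x\in U$ if $B(x,r)\subset U$ and $u$ is $r$-strongly convex on $B(x,r)$. Let $\mu(x)>0$ be the supremum of the admissible numbers. If $r$ is admissible for $x$ and $|x-y|<r$, then $r-|x-y|$ is admissible for $y$, so $\mu$ is $1$-Lipschitz. Replacing $\eps$ by $\min\{\eps,\mu/3\}$, we may assume that
\begin{equation}
\label{small}
u\text{ is $2\eps(x)$-strongly convex on }B(x,\eps(x))\subset U\quad\text{for every }x\in U.
\end{equation}
If $u$ is $\eta$-strongly convex on $U$ and $\widetilde\eta\in(0,\eta)$ is given, we also assume that $\eps\leq\eta-\widetilde\eta$.

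Define a positive continuous function on $U$ by
$$
L(x):=\frac1{\eps(x)}\Big(1+\max_{|z|\leq1}u\big(x+\eps(x)z\big)-u(x)\Big).
$$
Take $E$ and $\omega$ from Lemma~\ref{egorov} with $g:=2\sqrt{1+L^2}$, and let $v\in C^2(U)$ be given by Propositions~\ref{regular} and~\ref{convex}.

By \eqref{small} and Proposition~\ref{convex}(b), $D^2v(x)\geq\eps(x)>0$ for all $x\in U$, so $v$ is convex and locally strongly convex. If $u$ is $\eta$-strongly convex on $U$, the same proposition gives $D^2v\geq\eta-\eps\geq\widetilde\eta$, so $v$ is $\widetilde\eta$-strongly convex.

Part (a) of the theorem holds because $\{u\neq v\}\subseteq\Omega$ and $|\Omega|\leq\int_\Omega g\,dx<\eps_o$. Part (b), together with $v\geq u$, follows from Proposition~\ref{convex}(a).

To prove (c), let $w$ be either $u$ or $v$. Then $w$ is convex and $u\leq w\leq u+1$. If $w$ is differentiable at $x$ and $|z|\leq1$, then
$$
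\eps(x)\,Dw(x)\cdot z\leq w\big(x+\eps(x)z\big)-w(x)\leq\eps(x)L(x).
$$
Thus $|Du|\leq L$ and $|Dv|\leq L$ almost everywhere. The two graphs coincide over $E$, so the area formula for graphs of locally Lipschitz functions \cite[Section~3.3]{EG} gives
\[
\mathcal H^n(\mathcal G_u\triangle\mathcal G_v)
\leq\int_\Omega\Big(\sqrt{1+|Du|^2}+\sqrt{1+|Dv|^2}\Big)\,dx
\leq\int_\Omega g\,dx<\eps_o.\qedhere
\]
\end{proof}

\end{document}
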